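\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HC}{\mathcal{H}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}

\begin{document}
\title{On the Strong Well-Posedness of Quantum Filtering Equations for Mixed States: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Kolokoltsov states that the nonlinear quantum filtering equation for mixed states, with unbounded Hamiltonian and coupling operators, has a unique strong solution. We give a short self-contained proof based on two computations with It\^o's formula. The first shows that the Galerkin approximations to a Hilbert--Schmidt factor of the state form a Cauchy sequence. The second, for a smoothed trace norm, shows that every solution has such a factor. No change of measure is needed. Of the two hypotheses of the original theorem, only the Mora--Rebolledo condition is used.
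\end{abstract}

\section{Introduction}

\subsection{Aims and scope}

The state of a continuously observed quantum system obeys the filtering equations of Belavkin \cite{Bel92}, see also \cite{BarchBook}. For pure states and unbounded coefficients, Mora and Rebolledo solved the linear equation in \cite{MRlin} and constructed probabilistically weak solutions of the nonlinear one in \cite{MRnonlin}. For mixed states in infinite dimensions, strong well-posedness is due to Kolokoltsov: see \cite{K1} and the survey \cite{K3} for bounded coupling operators, and \cite[Theorem 4.2]{K2} for unbounded ones. Our aim is to simplify the proof of the last result.

The argument of \cite{K2} goes through the linear equation for pure states, strong solutions of the nonlinear equation for pure states, and the linear equation for mixed states. Uniqueness for the latter is derived from a Duhamel formula for projected solutions, and the linear and nonlinear equations are linked by Girsanov's theorem. Besides the Mora--Rebolledo condition, which involves a control operator $C$, the argument requires a ``Hypothesis A''. This asks that the coefficients raise the index of an eigenvector of $C$ by a bounded amount, and that $\sqrt C$ dominate the Hamiltonian.

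The closest later work is by H\'erouard \cite{Her} and concerns pure states. He proves pathwise uniqueness from a weakened monotonicity inequality, assuming an additional bound on the adjoints of the coupling operators. He then obtains strong solutions from the linear equation, normalization and the Yamada--Watanabe theorem. In other respects his setting is wider than ours, for instance in allowing infinitely many noises.

We also use a monotonicity inequality. It is obtained by completing a square, needs no bound on the adjoints, and gives existence and uniqueness together. The main new step is the uniqueness proof for the operator equation, which reduces to the explicit identity \eqref{key}. The whole argument takes place on the given probability space, and Hypothesis A is not needed.

\subsection{Main objects of analysis}

Let $\HC$ be a separable Hilbert space, with scalar product $(x,y)$ linear in $y$. Let $H$ be a self-adjoint operator in $\HC$, and let $L=(L^1,\dots,L^n)$ be a closed densely defined operator from $\HC$ to $\HC^n$. Products of objects with $n$ components are summed over the components, as in $L^*L=\sum_\nu (L^\nu)^*L^\nu$. Put
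\[
G=-iH-\tfrac12L^*L,\qquad
\LC\ga=G\ga+\ga G^*+L\ga L^*=-i[H,\ga]+L\ga L^*-\tfrac12\{L^*L,\ga\}.
\]
We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. The Hilbert--Schmidt class $\HC^2$ and its self-adjoint part $\HC^2_S$ are regarded as real Hilbert spaces with $\ip{X}{X'}=\Re\tr(X^*X')$.

Fix $T>0$ and an $n$-dimensional Brownian motion (BM) $B$ on a stochastic basis satisfying the usual conditions. The \emph{nonlinear filtering equation} on $[0,T]$ is
\begin{equation}
\label{nonlin}
d\rho=\LC\rho\,dt+[L\rho+\rho L^*-\rho\,\tr(L\rho+\rho L^*)]\,dB.
\end{equation}
Replacing $\Re\tr(L\rho)$ by a given $\R^n$-valued process $a$ turns it into the \emph{linear equation}
\begin{equation}
\label{lin}
d\ga=\LC\ga\,dt+(L\ga+\ga L^*-2a\ga)\,dB.
\end{equation}
We look for solutions of the form $XX^*$, where $X$ takes values in $\HC^2$ and
\begin{equation}
\label{factor}
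dX=(G+aL-\tfrac12|a|^2)X\,dt+(L-a)X\,dB.
\end{equation}
For $a=\ip{X}{LX}$ this is the filtering equation for pure states in the space $\HC^2$. The idea of treating a mixed state as a pure state in a larger space is taken from \cite{K1,K2}.

All equations are understood in integral form in $\HC^2$. This includes the requirement that, almost surely, the drift be integrable and the diffusion coefficient square integrable on $[0,T]$. The abbreviation \emph{ucp} stands for convergence in probability, uniformly on $[0,T]$.

We use only textbook stochastic calculus. In particular, a finite-dimensional equation with locally Lipschitz coefficients, driven by continuous semimartingales, has a unique strong solution up to explosion \cite[Chapter V]{Protter}. It\^o's formula holds in a Hilbert space for any $C^2$ function that is uniformly continuous on bounded sets together with its first two derivatives \cite[Chapter 4]{DZ}.

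\subsection{Content}

In Section \ref{secfactor} we solve \eqref{factor}, both for a given $a$ and for $a=\ip{X}{LX}$. In Section \ref{seclin} we show that $XX^*$ is the only solution of \eqref{lin}. In Section \ref{secnorm} these two facts are combined into the main result, Theorem \ref{thmain}.

\section{Dynamics of purified states}
\label{secfactor}

\subsection{The hypothesis and two lemmas}

We take the Mora--Rebolledo condition in the form used in \cite{K2}, with both of its alternatives.

\medskip
{\it Hypothesis MR}. There is a self-adjoint operator $C$ with an orthonormal basis of eigenvectors $e_j$ and eigenvalues $0\le\la_1\le\la_2\le\cdots$, $\la_j\to\infty$, which has properties (i) and (ii) below. Here $\La=(1+C^2)^{1/2}$, $\|x\|_C=\|\La x\|$, and $P_m$ is the orthogonal projection on the span $\HC_m$ of $e_1,\dots,e_m$.

(i) $\Dom C\subset\Dom H\cap\Dom L\cap\Dom L^*L$, and $\|Hx\|+\|L^*Lx\|\le K\|x\|_C$ on $\Dom C$ for a constant $K$.

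(ii) Let $L_m=P_mL$, regarded as an operator in $\HC_m$. For one of the two choices
\[
G_m=P_mG\qquad\text{or}\qquad G_m=-iP_mH-\tfrac12L_m^*L_m,
\]
there are constants $\al,\beta>0$ such that, for all $m$ and $x\in\HC_m$,
\begin{equation}
\label{diss}
2\Re(Cx,CG_mx)+\|CL_mx\|^2\le\al(\|x\|_C^2+\beta).
\end{equation}

Replacing $x$ by $sx$ and letting $s\to\infty$ shows that \eqref{diss} holds with $\beta=0$. By (i), for $x,y\in\Dom C$,
\begin{equation}
\label{cons}
(Gx,y)+(x,Gy)+(Lx,Ly)=0,\qquad \|Lx\|^2\le K\|x\|\,\|x\|_C.
\end{equation}
For either choice of $G_m$ we have
\begin{equation}
\label{subcons}
2\Re(x,G_mx)+\|L_mx\|^2\le0,\qquad x\in\HC_m.
\end{equation}

\begin{lemma}
\label{lemapprox}
There are numbers $\eta_m\downarrow0$ such that, for $x\in\HC_m$ and $y\in\Dom C$,
\begin{equation}
\label{approx}
\|(L_m-L)x\|\le\eta_m\|x\|_C,\qquad |(y,(G_m-G)x)|\le\eta_m\|x\|_C\|y\|_C.
\end{equation}
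\end{lemma}

\begin{proof}
By \eqref{cons}, $\|L\La^{-1}(1-P_m)\|^2\le K\|(1-P_m)\La^{-1}\|\to0$. Thus $L\La^{-1}$ is compact, and so $\|(1-P_m)L\La^{-1}\|\to0$. This is the first bound. For the first choice of $G_m$ we have $(y,(G_m-G)x)=-((1-P_m)y,Gx)$, and the second choice adds the term $\frac12(LP_my,(L-L_m)x)$. Both terms satisfy the second bound.
\end{proof}

For $X\in\HC^2$ put $\|X\|_C^2=\sum_j\|Xe_j\|_C^2=\sup_m\|\La P_mX\|_2^2$. This is a lower semicontinuous function with values in $[0,\infty]$. Operators multiply $X$ from the left, that is, they act on each column $Xe_j$. Summing over the columns extends \eqref{diss}--\eqref{approx} from vectors to elements of $\HC^2$, with the same constants.

The next lemma is a standard form of the stochastic Gronwall inequality. Its use for proving convergence of approximations under a monotonicity condition is familiar from Krylov's work \cite{Kry}.

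\begin{lemma}
\label{lemgron}
Let $V_m\ge0$ be It\^o processes with non-random $V_m(0)\to0$ and with drifts at most $\kappa_mV_m+r_m$, where $\kappa_m,r_m\ge0$ are progressively measurable. If $\int_0^T\kappa_m\,dt$ is bounded in probability and $\int_0^Tr_m\,dt\to0$ in probability, then $V_m\to0$ ucp.
\end{lemma}

\begin{proof}
For $\theta>0$, stop the process $V_m(t)\exp(-\int_0^t\kappa_m)+\theta-\int_0^tr_m$ when $\int_0^tr_m$ reaches $\theta$. The stopped process is nonnegative and has nonpositive drift, so it is a supermartingale. By the maximal inequality, for $h,N>0$,
\[
\P\Bigl(\sup_tV_m>h\Bigr)\le\frac{e^N(V_m(0)+\theta)}{h}
+\P\Bigl(\int_0^T\kappa_m>N\Bigr)+\P\Bigl(\int_0^Tr_m\ge\theta\Bigr).
\]
Let $m\to\infty$, then $\theta\to0$, then $N\to\infty$.
\end{proof}

\subsection{Strong solutions}

We treat two cases of equation \eqref{factor} together.
\begin{itemize}
\item[(P)] \emph{Prescribed coefficient}: $a$ is a given progressively measurable $\R^n$-valued process with $\int_0^T|a|^2dt<\infty$ a.s.
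\item[(F)] \emph{Feedback}: $a=\ip{X}{LX}$.
\end{itemize}
A \emph{solution} is a continuous adapted $\HC^2$-valued process that satisfies \eqref{factor} and has $\int_0^T\|X\|_C^2\,dt<\infty$ a.s. In case (F) we also require $\|X(t)\|_2=1$ for all $t$.

\begin{theorem}
\label{thfactor}
Assume Hypothesis MR, and let $\|X_0\|_2=1$ and $\|X_0\|_C<\infty$. In each of the cases (P) and (F), equation \eqref{factor} has a unique solution starting from $X_0$, and
\begin{equation}
\label{energy}
\E\|X(t)\|_C^2\le e^{\al t}\|X_0\|_C^2.
\end{equation}
In case (F), $X$ is adapted to the augmented filtration of $B$, and the law of $(X,B)$ does not depend on the stochastic basis.
\end{theorem}

\begin{proof}
Step 1. We use the Galerkin scheme of \cite{MRlin}. In the space $P_m\HC^2P_m$ of $m\times m$ matrices consider
\[
dX_m=(G_m+a_mL_m-\tfrac12|a_m|^2)X_m\,dt+(L_m-a_m)X_m\,dB,\qquad X_m(0)=P_mX_0P_m,
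\]
where $a_m=a$ in case (P), and $a_m=\ip{X_m}{LX_m}=\ip{X_m}{L_mX_m}$ in case (F). The equation is linear in the first case and has polynomial coefficients in the second, so it has a unique solution up to explosion. We also allow the index $\infty$: then $G_\infty=G$, $L_\infty=L$, and $X_\infty$ is any solution of \eqref{factor} starting from $X_0$, if there is one, with coefficient $a_\infty$.

Put $b=a_m-a_k$. By It\^o's product rule, the drift of $\ip{X_m}{X_k}$ is
\begin{equation}
\label{product}
\begin{split}
&\ip{G_mX_m}{X_k}+\ip{X_m}{G_kX_k}+\ip{L_mX_m}{L_kX_k}\\
&\qquad+b\,\bigl(\ip{L_mX_m}{X_k}-\ip{X_m}{L_kX_k}\bigr)-\tfrac12|b|^2\ip{X_m}{X_k}.
\end{split}
\end{equation}
For $k=m$ the second line vanishes. Hence $\|X_m\|_2^2$ has nonpositive drift, by \eqref{subcons}, or by \eqref{cons} if $m=\infty$.

For $k=m<\infty$, formula \eqref{product} also holds with $\ip{C\,\cdot}{C\,\cdot}$ in place of $\ip{\cdot}{\cdot}$. By \eqref{diss}, $e^{-\al t}\|X_m\|_C^2$ is therefore a nonnegative local supermartingale. So there is no explosion, and
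\begin{equation}
\label{apriori}
\E\|X_m(t)\|_C^2\le e^{\al t}\|X_0\|_C^2,\qquad
\P\Bigl(\sup_t\|X_m\|_C^2>N\Bigr)\le\frac{e^{\al T}\|X_0\|_C^2}{N}.
\end{equation}
In case (F) the process $w=1-\|X_m\|_2^2$ satisfies
\begin{equation}
\label{mass}
dw=q\,dt-2a_mw\,dB,\qquad\text{with } q\ge0,\quad w(0)\ge0.
\end{equation}
Variation of constants gives $w\ge0$, that is, $\|X_m\|_2\le1$.

Step 2. Let $m$ be finite and $m\le k\le\infty$. Put $\kappa=c(\|X_m\|_C^2+\|X_k\|_C^2)$, where $c$ is a large constant depending only on $K$. We claim that
\begin{equation}
\label{compare}
\text{the drift of }\|X_m-X_k\|_2^2\text{ is at most }\kappa\,\|X_m-X_k\|_2^2+\eta_m\kappa.
\end{equation}
By Step 1, this drift is at most $-2$ times \eqref{product}. In \eqref{product}, replace $G_m,G_k$ by $G$ and $L_m,L_k$ by $L$. By Lemma \ref{lemapprox} the error is at most $\eta_m\kappa/2$. Here we use that $b=0$ in case (P), while in case (F) both $X_m$ and $X_k$ lie in the unit ball and $|b|\le\|LX_m\|_2+\|LX_k\|_2$. After the replacement the first line of \eqref{product} vanishes by \eqref{cons}, which settles case (P).

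In case (F) put $p=\ip{X_m-X_k}{L(X_m+X_k)}$. Expanding $p$ gives
\[
\ip{LX_m}{X_k}-\ip{X_m}{LX_k}=b-p.
\]
Since $\ip{X_m}{X_k}\le1$, the second line of \eqref{product} contributes at most
\[
-2b(b-p)+|b|^2=|p|^2-|b-p|^2\le\|L(X_m+X_k)\|_2^2\,\|X_m-X_k\|_2^2.
\]
This proves \eqref{compare}.

By \eqref{apriori} and Lemma \ref{lemgron}, applied along any sequence of pairs $(m,k)$ with $m\to\infty$, the sequence $X_m$ is Cauchy ucp. Let $X$ be its limit, a continuous adapted process. Taking $k=\infty$ shows that any solution equals $X$.

Step 3. It remains to check that $X$ is a solution. By lower semicontinuity and Fatou's lemma, $X$ inherits both bounds \eqref{apriori}. These bounds, Lemma \ref{lemapprox} and the inequality
\[
\|L(X_m-X)\|_2^2\le K\|X_m-X\|_2\,\|X_m-X\|_C
\]
show that $L_mX_m\to LX$ ucp. In case (F) it follows that $a_m\to\ip{X}{LX}$ ucp. For any $W\in\HC^2$ with $\|W\|_C<\infty$ we also have
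\[
\ip{W}{G_mX_m-GX}=\ip{W}{(G_m-G)X_m}+\ip{(iH-\tfrac12L^*L)W}{X_m-X}\to0\quad\text{ucp}.
\]
So we may pass to the limit in the equation for $\ip{W}{X_m}$. Such $W$ are dense, and all the integrals in \eqref{factor} exist in $\HC^2$ because $\sup_t\|X\|_C<\infty$ a.s. Hence $X$ satisfies \eqref{factor}.

In case (F), $w=1-\|X\|_2^2$ satisfies \eqref{mass} with $a$ in place of $a_m$, $q=0$ and $w(0)=0$, so $w=0$. The last two assertions of the theorem hold for each $X_m$, and therefore for $X$.
\end{proof}

\section{Stochastic master equation: linear version}
\label{seclin}

Let $\TC_C$ be the space of operators $\ga=\La^{-1}\sigma\La^{-1}$ with $\sigma$ self-adjoint and of trace class. Put $\|\ga\|_{1,C}=\|\sigma\|_1$ on $\TC_C$, and $\|\ga\|_{1,C}=\infty$ elsewhere. If $A$ and $A'$ are among $1,H,G,L^\nu,L^*L$, then $A\La^{-1}$ and $A'\La^{-1}$ are bounded, and the product $A\ga A'^*$ has its usual meaning $(A\La^{-1})\sigma(A'\La^{-1})^*$. This defines the coefficients of \eqref{nonlin} and \eqref{lin} on $\TC_C$, and we set them to zero elsewhere. They are Borel functions on $\HC^2_S$, since on $\TC_C$ they are the limits of their values at $P_m\ga P_m$. Note that $\|XX^*\|_{1,C}=\|X\|_C^2$.

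A \emph{solution} of \eqref{lin} is a continuous adapted $\HC^2_S$-valued process that satisfies the equation and has $\int_0^T\|\ga\|_{1,C}\,dt<\infty$ a.s. It is not assumed to be positive.

\begin{theorem}
\label{thlin}
Under the assumptions of Theorem \ref{thfactor}, let $a$ be as in (P) and let $X$ be the corresponding solution of \eqref{factor}. Then $XX^*$ is the unique solution of \eqref{lin} starting from $X_0X_0^*$.
\end{theorem}

\begin{remark}
The uniqueness proof is an operator version of the smoothing of $|x|$ used by Yamada and Watanabe \cite{YW}. Formula \eqref{hess} below is a case of the Daleckii--Krein formula, see \cite[Chapter V]{Bhatia}. Similar second order expansions have been used to compute the entropy along quantum trajectories \cite{BL,GA}.
\end{remark}

\begin{proof}
Step 1. In It\^o's product rule for $XX^*$ the drift terms containing $a$ cancel, and what remains is \eqref{lin}. Now let $\De$ be the difference of two solutions with the same initial value. It solves \eqref{lin} with $\De(0)=0$, and we must show that $\De=0$. For $\ep>0$ put
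\[
g(x)=\arctan(x/\ep),\qquad f(x)=\int_0^xg(y)\,dy,\qquad F_\ep(\ga)=\tr f(\ga).
\]
Since $0\le f(x)\le x^2/(2\ep)$, the function $F_\ep$ is finite on $\HC^2_S$. It vanishes only at $0$, and it increases as $\ep$ decreases.

Let $g[x,y]=(g(x)-g(y))/(x-y)$, with $g[x,x]=g'(x)$. Then $0\le g[x,y]\le1/\ep$, and
\begin{equation}
\label{scalar}
xy\,g[x,y]\le\min(\ep,2|x|,2|y|),\qquad x^2g'(x)\le2f(x).
\end{equation}
The first bound is trivial for $xy\le0$, and as $g$ is odd we may take $x,y>0$. Then $g'(s)\le\ep/s^2$ gives $g[x,y]\le\ep/(xy)$. Concavity gives $g[x,y]\le g(x)/x\le2/x$, and likewise $g[x,y]\le2/y$. The second bound holds because $f''=g'$ decreases in $|x|$.

Step 2. We show that It\^o's formula applies to $F_\ep$ on $\HC^2_S$, with
\begin{equation}
\label{hess}
F_\ep'(\ga)Z=\tr(g(\ga)Z),\qquad F_\ep''(\ga)(Z,Z)=\sum_{j,k}g[\mu_j,\mu_k]\,|(u_j,Zu_k)|^2.
\end{equation}
Here $\{u_j\}$ is an orthonormal basis with $\ga u_j=\mu_ju_j$.

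Let $R_s(\ga)=(\ga-is)^{-1}$, so that $\|R_s(\ga)\|\le1/|s|$. The representation $g(x)=\int_\ep^\infty\Re\,(x-is)^{-1}ds$ and the resolvent identity give
\[
g(\ga+Z)-g(\ga)=-\frac12\int_{|s|>\ep}R_s(\ga+Z)\,Z\,R_s(\ga)\,ds.
\]
Hence $g$ is Fr\'echet differentiable as a map of $\HC^2_S$, and its derivative
\[
Z\mapsto-\frac12\int_{|s|>\ep}R_s(\ga)\,Z\,R_s(\ga)\,ds
\]
is bounded and Lipschitz in $\ga$. By the scalar case of the same identity, this derivative multiplies $(u_j,Zu_k)$ by $g[\mu_j,\mu_k]$. So it is enough to know that
\[
F_\ep(\ga+Z)-F_\ep(\ga)=\int_0^1\tr\bigl(g(\ga+\theta Z)Z\bigr)\,d\theta.
\]
For $\ga=0$ this follows from the spectral theorem, and it shows that $F_\ep$ is continuous. For $\ga$ and $Z$ of finite rank it is the usual matrix formula (approximate $f$ by polynomials in $C^1$). The general case follows by continuity.

Step 3. We compute the drift $D_\ep$ of $F_\ep(\De)$ at a point $(t,\omega)$ where $\De\in\TC_C$. Let $\{u_j\}$ be an orthonormal basis with $\De u_j=\mu_ju_j$. If $\mu_k\ne0$, then $u_k\in\Dom C$ and we put $v_k=Lu_k$. Otherwise put $v_k=0$. Let $\ell_{jk}=(u_j,v_k)\in\mathbf{C}^n$. All the series below converge absolutely, because
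\begin{equation}
\label{summable}
\sum_{j,k}|\mu_k|\,|\ell_{jk}|^2=\sum_k|\mu_k|\,\|v_k\|^2=\sum_k|(u_k,L^*L\De u_k)|
\le\|L^*L\De\|_1\le K\|\De\|_{1,C}.
\end{equation}

The block operator $(L^\nu\De(L^{\nu'})^*)_{\nu,\nu'}$ in $\HC^n$ equals $\sum_k\mu_k|v_k\rangle\langle v_k|$. Indeed, both are bounded, and both have the quadratic form $(L^*y,\De L^*y)$ on the dense domain of $L^*$. Together with \eqref{cons} this gives
\[
(u_j,(\LC\De)u_j)=\sum_k\mu_k|\ell_{jk}|^2-\mu_j\sum_k|\ell_{kj}|^2.
\]
Multiplying by $g(\mu_j)$, summing, and symmetrizing in $j,k$, we get
\[
F_\ep'(\De)\LC\De=\frac12\sum_{j,k}g[\mu_j,\mu_k]\,(\mu_j-\mu_k)\bigl(\mu_k|\ell_{jk}|^2-\mu_j|\ell_{kj}|^2\bigr).
\]
By \eqref{hess}, the second order term in It\^o's formula is
\[
\frac12\sum_{j,k}g[\mu_j,\mu_k]\,\bigl|\mu_k\ell_{jk}+\mu_j\overline{\ell_{kj}}-2a\mu_j\delta_{jk}\bigr|^2.
\]
Add the two series, using for $j\ne k$ the identity
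\[
(x-y)(y|\xi|^2-x|\zeta|^2)+|y\xi+x\zeta|^2=xy\,|\xi+\zeta|^2,\qquad x,y\in\R,\quad\xi,\zeta\in\mathbf{C}^n.
\]
The result is
\begin{equation}
\label{key}
D_\ep=\frac12\sum_{j,k}\mu_j\mu_k\,g[\mu_j,\mu_k]\,\bigl|\ell_{jk}+\overline{\ell_{kj}}-2a\delta_{jk}\bigr|^2.
\end{equation}

Step 4. Discard the negative terms in \eqref{key}, and bound the square by $4|\ell_{jk}|^2+4|\ell_{kj}|^2+8|a|^2\delta_{jk}$. By \eqref{scalar},
\[
r_\ep:=\bigl(D_\ep-8|a|^2F_\ep(\De)\bigr)^+\le4\sum_k\min(\ep,2|\mu_k|)\,\|v_k\|^2.
\]
By \eqref{summable}, the right side is at most $8K\|\De\|_{1,C}$ and tends to zero with $\ep$. Dominated convergence gives $\int_0^Tr_\ep\,dt\to0$ a.s. Lemma \ref{lemgron}, with $\kappa=8|a|^2$, now shows that $F_\ep(\De)\to0$ ucp as $\ep\to0$. Since $F_1\le F_\ep$ for $\ep\le1$, we conclude that $F_1(\De)=0$, and so $\De=0$.
\end{proof}

\section{Stochastic master equation: normalized version}
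\label{secnorm}

We use the notions of solution from \cite{K2}. A \emph{$C$-weak solution} of \eqref{nonlin} consists of a BM $B$ on some stochastic basis and a continuous adapted $\HC^2_S$-valued process $\rho$ that satisfies \eqref{nonlin}, almost surely has unit trace at all times, and obeys
\begin{equation}
\label{class}
\sup_{t\le T}\E\tr(C|\rho(t)|C)<\infty.
\end{equation}
It is a \emph{$C$-strong solution} if $\rho$ is adapted to the augmented filtration of $B$.

The following result contains Theorems 4.1 and 4.2 of \cite{K2}.

\begin{theorem}
\label{thmain}
Assume Hypothesis MR. Let $\rho_0\ge0$, $\tr\rho_0=1$ and $\tr(C\rho_0C)<\infty$. For any BM $B$, equation \eqref{nonlin} has a unique $C$-strong solution starting from $\rho_0$. This solution is positive, and
\[
1+\E\tr(C\rho(t)C)\le e^{\al t}\bigl(1+\tr(C\rho_0C)\bigr).
\]
Every $C$-weak solution starting from $\rho_0$ is $C$-strong, and all of them have the same law.
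\end{theorem}

\begin{proof}
Step 1. Put $X_0=\sqrt{\rho_0}$, so that $\|X_0\|_2=1$ and $\|X_0\|_C^2=1+\tr(C\rho_0C)$. Let $X$ be the solution of \eqref{factor} in case (F). By It\^o's product rule, $\rho=XX^*$ satisfies \eqref{lin} with
\[
2a=2\ip{X}{LX}=\tr(L\rho+\rho L^*),
\]
which is \eqref{nonlin}. This process is positive, has unit trace and is adapted to the augmented filtration of $B$. The stated estimate is \eqref{energy}.

Step 2. Let $(\rho,B)$ be any $C$-weak solution starting from $\rho_0$, and put $a=\Re\tr(L\rho)$. Then $\rho$ satisfies \eqref{lin}. We check the two integrability conditions needed for Theorem \ref{thlin}.

Splitting $\rho$ into its positive and negative parts gives
\[
\|\rho\|_{1,C}\le\sum_j(1+\la_j^2)(e_j,|\rho|e_j)\le2\tr(C|\rho|C)+\#\{j:\la_j<1\}\,\|\rho\|_2.
\]
By \eqref{class} and continuity, $\int_0^T\|\rho\|_{1,C}\,dt<\infty$ a.s.

It follows that $\|L\rho\|_2^2=\tr(\rho L^*L\rho)\le K\|\rho\|_2\|\rho\|_{1,C}$ is a.s. integrable in time. The diffusion coefficient $L\rho+\rho L^*-2a\rho$ is square integrable, and hence so is $a\rho$. The continuous function $\|\rho(t)\|_2$ has no zeros, because $\tr\rho(t)=1$. Therefore $\int_0^T|a|^2dt<\infty$ a.s.

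Step 3. Let $X'$ be the solution of \eqref{factor} starting from $X_0$ with this prescribed $a$. By Theorem \ref{thlin}, $\rho=X'X'^*$. Consequently
\[
\|X'\|_2^2=\tr\rho=1,\qquad \ip{X'}{LX'}=\Re\tr(L\rho)=a.
\]
So $X'$ is also a solution in case (F), and Theorem \ref{thfactor} shows that it is the process $X$ built from $B$ in Step 1. Thus $\rho=XX^*$. By the last assertion of Theorem \ref{thfactor}, the law of $(\rho,B)$ is determined by $\rho_0$.
\end{proof}

\begin{remark}
For $a=0$, equation \eqref{lin} is the linear Belavkin equation for mixed states, so Theorem \ref{thlin} also removes Hypothesis A from the uniqueness result \cite[Theorem 3.2]{K2}. For $X_0$ with a single nonzero column, case (F) of Theorem \ref{thfactor} does the same for the result on pure states \cite[Theorem 2.3]{K2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BarchBook}
A. Barchielli and M. Gregoratti. Quantum Trajectories and Measurements in Continuous Time: The Diffusive Case. Lecture Notes in Physics 782, Springer, 2009.

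\bibitem{BL}
A. Barchielli and G. Lupieri. Information gain in quantum continual measurements. arXiv:quant-ph/0612010.

\bibitem{Bel92}
V. P. Belavkin. Quantum stochastic calculus and quantum nonlinear filtering. J. Multivar. Anal. 42 (1992), 171--201.

\bibitem{Bhatia}
R. Bhatia. Matrix Analysis. Springer, 1997.

\bibitem{DZ}
G. Da Prato and J. Zabczyk. Stochastic Equations in Infinite Dimensions. 2nd ed., Cambridge University Press, 2014.

\bibitem{GA}
J. E. Gough and N. H. Amini. Exact entropy dynamics along quantum trajectories. arXiv:2407.06378.

\bibitem{Her}
T. H\'erouard. Global energy solutions for normalized linear stochastic Schr\"odinger equations. arXiv:2609.39244.

\bibitem{K1}
V. N. Kolokoltsov. On quantum stochastic master equations. Electron. J. Probab. 30 (2025), paper 57, 1--21.

\bibitem{K2}
V. N. Kolokoltsov. On the mathematical theory of quantum stochastic filtering equations for mixed states. arXiv:2505.14605.

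\bibitem{K3}
V. N. Kolokoltsov. Quantum filtering and propagation of chaos for open quantum systems, with applications to quantum feedback control and quantum mean-field games. arXiv:2607.08507.

\bibitem{Kry}
N. V. Krylov. A simple proof of the existence of a solution of It\^o's equation with monotone coefficients. Theory Probab. Appl. 35 (1990), 583--587.

\bibitem{MRlin}
C. M. Mora and R. Rebolledo. Regularity of solutions to linear stochastic Schr\"odinger equations. Infin. Dimens. Anal. Quantum Probab. Relat. Top. 10 (2007), 237--259.

\bibitem{MRnonlin}
C. M. Mora and R. Rebolledo. Basic properties of nonlinear stochastic Schr\"odinger equations driven by Brownian motions. Ann. Appl. Probab. 18 (2008), 591--619.

\bibitem{Protter}
P. E. Protter. Stochastic Integration and Differential Equations. 2nd ed., Springer, 2004.

\bibitem{YW}
T. Yamada and S. Watanabe. On the uniqueness of solutions of stochastic differential equations. J. Math. Kyoto Univ. 11 (1971), 155--167.

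\end{thebibliography}
\end{document}
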